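# Exact scaling of the quantum discord in the symmetry-broken XY chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scaling laws of the two-spin quantum discord $Q_r$ in the symmetry-broken ground state of the infinite XY chain, with the optimization over measurements included. Close to the factorizing field we prove that $Q_r\simeq\kappa^{2r-1}(h-h_f)^2\ln[(h-h_f)^{-2}]/(16\gamma^2)$, where $\kappa=(1-\gamma)/(1+\gamma)$, and we determine the next term. This corrects both the field and the distance dependence of the law $(h-h_f)^2\kappa^r$ inferred earlier from numerical data. The logarithm is universal: it follows from a general expansion of the discord around a pure product state. Below the critical point, $\partial_hQ_r$ diverges as $(1-h)^{-3/4}$, except possibly at isolated values of the anisotropy. We also obtain the exact decay of $Q_r$ with distance throughout the ordered phase.

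## I. Introduction

The quantum discord separates the quantum part of the correlations in a mixed state from the classical part [1]. In spin chains it responds to two distinct phenomena: the order-disorder transition at $h_c$, and the factorization of the ground state at a field $h_f$ inside the ordered phase [2]. For the symmetric ("thermal") ground state of the XY chain the discord is well understood [3], and Huang derived its decay with distance analytically [4].

Much less is known once the symmetry is broken. The two-spin state then loses its X form, and the optimal measurement is no longer along a fixed axis. Tomasello, Rossini, Hamma and Amico [5] studied this case with the density matrix renormalization group. For two spins at distance $r$ they estimated

$$Q_r\sim(h-h_f)^2\kappa^r,\qquad \kappa=\frac{1-\gamma}{1+\gamma},\tag{1}$$

where $\gamma$ is the anisotropy. At $h_c$ they fitted the growth of $\partial_hQ_1$ with the chain length by an exponent $0.472$. These findings are reviewed in Ref. [6]. Later work compared the correlations of different ground states [7]. The entanglement near $h_f$ was obtained in closed form by Baroni *et al.* [8], and the influence of the order parameter on entanglement singularities was discussed in Ref. [9]. To our knowledge, no scaling law for the discord of the broken state has been derived.

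In this article we derive such laws close to $h_f$, close to $h_c$, and at large distance. Our main result replaces Eq. (1): the field dependence carries a logarithm, and the decay with distance is twice as fast.

The paper is organized as follows. Section II treats the discord near an arbitrary pure product state. Sections III and IV introduce the model and its two-spin density matrix. The three scaling regimes are analyzed in Secs. V, VI and VII, and Sec. VIII contains the discussion.

## II. Quantum Correlations close to a Product State

We use natural logarithms. For a positive operator $\sigma$ let

$$s(\sigma)=-\mathrm{Tr}\,\sigma\ln\sigma+\mathrm{Tr}\,\sigma\,\ln\mathrm{Tr}\,\sigma .$$

This function is nonnegative, concave and homogeneous of degree one. Measuring part $B$ of a state $\rho$ in an orthonormal basis $\{v\}$ leaves $A$ in the unnormalized states $\sigma_v=\langle v|\rho|v\rangle$. The discord is the mutual information $I$ minus the classical correlations $C$:

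$$Q=I-C=S(\rho_B)-S(\rho)+\min_{\{v\}}\sum_v s(\sigma_v).\tag{2}$$

Consider a $C^3$ family $\rho(\eta)$ of finite-dimensional states, defined for small $\eta$ of either sign, with $\rho(0)$ a pure product state. Choose the local bases smoothly in $\eta$ so that $|0\rangle$ is the leading eigenvector of each marginal. Put $|\psi\rangle=\rho|00\rangle/\langle00|\rho|00\rangle^{1/2}$. The Schur complement $\rho-|\psi\rangle\langle\psi|$ is nonnegative and vanishes at $\eta=0$, so it has no linear term:

$$\rho=|\psi\rangle\langle\psi|+\eta^2N+O(\eta^3),\qquad |\psi\rangle=|00\rangle+\eta|a\rangle+O(\eta^2).\tag{3}$$

Here $N\ge0$ and $N|00\rangle=0$. The condition $\langle i|\rho_A|0\rangle=0$ for $i\geq1$ gives $\langle i0|\rho|00\rangle=O(\eta^2)$, and similarly for $B$. Hence $|a\rangle$ has components only on $|ij\rangle$ with $i,j\ge1$.

Let $\Pi=1-|0\rangle\langle0|$ on either part, and define

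$$\ell=\ln\eta^{-2},\qquad \Gamma=\mathrm{Tr}_A(\Pi_AN),\qquad \nu=\langle0|\Gamma|0\rangle,\qquad p=\|a\|^2+\mathrm{Tr}(\Pi_BN).$$

Then $\mathrm{Tr}N=\nu+p-\|a\|^2$.

**Result 1.** *In any finite dimensions, and also if general POVMs are allowed in Eq. (2),*

$$Q=\|a\|^2\eta^2\ell+O(\eta^2).\tag{4}$$

*For two qubits write $|a\rangle=a|11\rangle$, and let $N_1=\langle1|N|1\rangle_B$, an operator on $A$. If $\langle11|N|11\rangle>0$, the discord (2) satisfies*

$$Q=\eta^2\left(|a|^2\ell+K\right)+O(|\eta|^3\ell),\tag{5}$$

$$K=|a|^2+\mathrm{Tr}\,N\ln N-p\ln p-\nu\ln\nu+\min_{\xi\in\mathbb C}s(N_1+\chi\chi^\dagger),\qquad \chi=\begin{pmatrix}\xi\\ a\end{pmatrix}.\tag{6}$$

*Proof.* The small eigenvalues of $\rho$ are those of $\eta^2N$, up to $O(\eta^3)$. The small eigenvalues of $\rho_B$ add up to $p\eta^2+O(\eta^3)$. Therefore

$$S(\rho)=\eta^2\left[(\ell+1)\mathrm{Tr}N-\mathrm{Tr}\,N\ln N\right]+O(|\eta|^3\ell),\qquad S(\rho_B)=p\eta^2\ell+O(\eta^2).\tag{7}$$

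To control the minimization, split $\Gamma=\Gamma'+\Gamma''$ with $\Gamma''=\Pi_B\Gamma\Pi_B\ge0$. For a unit vector $v$ put $x=|\langle0|v\rangle|/|\eta|$. We claim that, uniformly in $v$,

$$s(\sigma_v)\ge\eta^2\left[\ell\,\langle v|\Gamma'|v\rangle+\langle v|\Gamma''|v\rangle\max(0,\ln x^2)-\mathrm{const}\right].\tag{8}$$

Note that $\langle v|\Gamma'|v\rangle=O(|\langle0|v\rangle|)$, and fix a large $x_0$. For $x\le x_0$ the right side of (8) is negative if the constant is large enough.

For $x>x_0$, the operator $\sigma_v$ is the rank-one operator built on $\langle v|0\rangle|0\rangle+O(\eta)$, plus $\eta^2\langle v|N|v\rangle+O(\eta^3)$. Its trace is at least $x^2\eta^2/4$. Its eigenvalues other than the largest add up to $\mu=\eta^2[\langle v|\Gamma|v\rangle+O(1/x)]$. Thus

$$s(\sigma_v)\ge\mu\ln\frac{\mathrm{Tr}\,\sigma_v}{\mu}\ge\eta^2\left[\langle v|\Gamma|v\rangle\ln x^2-\mathrm{const}\right].$$

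Since $\ln x^2=\ell+\ln|\langle0|v\rangle|^2$ and $\langle v|\Gamma'|v\rangle\ln|\langle0|v\rangle|^2$ is bounded, (8) follows.

Now sum (8) over a basis, or with the appropriate weights over a rank-one POVM. By concavity, other POVMs need not be considered. Because $\mathrm{Tr}\,\Gamma'=\nu$, the sum is at least $\nu\eta^2\ell-O(\eta^2)$. A basis containing $|0\rangle$ attains this value up to $O(\eta^2)$, since its other outcomes have probability $O(\eta^2)$. Together with (7), this proves (4).

For qubits, every basis can be written as $v\propto|0\rangle-\eta\xi|1\rangle$ and $v'\propto|1\rangle+\eta\bar\xi|0\rangle$, with $|\eta\xi|\le1$. The outcome $v'$ adds to the sum of (8) a term of at least $\tfrac12\eta^2\langle11|N|11\rangle\ln(|\xi|^2/2)$. The optimal $\xi$ therefore stays bounded as $\eta\to0$. For bounded $\xi$,

$$s(\sigma_v)=\eta^2\nu(\ell+1-\ln\nu)+O(|\eta|^3\ell),\qquad \sigma_{v'}=\eta^2(N_1+\chi\chi^\dagger)+O(\eta^3).$$

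Adding $S(\rho_B)=\eta^2p(\ell+1-\ln p)+O(|\eta|^3\ell)$ and subtracting $S(\rho)$ gives (5) and (6). ∎

## III. The XY Model in Transverse Field

We consider the infinite chain

$$\mathcal H=-\sum_j\left(\frac{1+\gamma}{2}\sigma^x_j\sigma^x_{j+1}+\frac{1-\gamma}{2}\sigma^y_j\sigma^y_{j+1}+h\sigma^z_j\right),$$

with $0<\gamma\le1$ and $h\ge0$. Its special fields are $h_c=1$ and $h_f=\sqrt{1-\gamma^2}$. The exact solution [10] is encoded in

$$f(z)=\left[1-\frac{2h}{1+\gamma}z+\kappa z^2\right]^{1/2}=\left[(1-\lambda_1z)(1-\lambda_2z)\right]^{1/2},\qquad f(0)=1 .$$

For $h<1$ both $\lambda_i$ lie inside the unit circle. They are complex conjugate for $h<h_f$, equal at $h_f$, and real with $\lambda_1>\lambda_2\geq0$ for $h>h_f$. We also use

$$\tilde f=1/f,\qquad \varphi(z)=\frac{f(1/z)}{f(z)},\qquad \Lambda(z)=f(z)f(1/z),\qquad \tilde\Lambda=1/\Lambda .$$

A subscript $n$ on any of these functions denotes the coefficient of $z^n$ on the unit circle.

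In terms of Jordan-Wigner Majorana operators,

$$\sigma^z_j=-i\hat a_j\hat b_j,\qquad \sigma^x_j\sigma^x_{j+1}=i\hat a_{j+1}\hat b_j,\qquad \sigma^y_j\sigma^y_{j+1}=i\hat a_j\hat b_{j+1}.$$

The symmetric ground state is Gaussian, with $\langle i\hat a_l\hat b_j\rangle=\varphi_{l-j-1}$. For $h<1$ it is the equal mixture of two pure, clustering ground states [11]. We study the one with $g_x=m>0$.

Write $g_\alpha=\langle\sigma^\alpha_0\rangle$, $g_{\alpha\beta}=\langle\sigma_0^\alpha\sigma_r^\beta\rangle$ and $c_{\alpha\beta}=g_{\alpha\beta}-g_\alpha g_\beta$. With $D_r[\varphi]=\det(\varphi_{l-j})_{0\le l,j<r}$, one has [10]

$$g_z=-\varphi_{-1},\qquad g_{xx}=D_r[\varphi],\qquad g_{yy}=D_r[z^2\varphi],\qquad c_{zz}=-\varphi_{r-1}\varphi_{-r-1},\tag{9}$$

$$m^2=\frac{2\sqrt\gamma}{1+\gamma}(1-h^2)^{1/4}.\tag{10}$$

## IV. Correlation Functions with Broken Symmetry

The two-spin state is real and symmetric under exchange, so the only missing entry is $g_{xz}=g_{zx}$. Expressions for such odd correlators go back to Refs. [12]. We derive the form that we need.

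By clustering, $m\,g_{xz}=\lim_{n\to\infty}\langle\sigma^z_{-r}\sigma^x_0\sigma^x_n\rangle$. By Wick's theorem, this expectation is minus the determinant of the Toeplitz matrix $T_n(\varphi)$ bordered by one row and one column. Hence

$$m\,g_{xz}=-\lim_{n\to\infty}D_n[\varphi]\Big(\varphi_{-1}-\sum_{j,l}\varphi_{-r-1-j}\,[T_n(\varphi)^{-1}]_{jl}\,\varphi_{l+r}\Big).$$

Here $D_n\to m^2$, and the inverse converges strongly to the Wiener-Hopf product $T(f(z))\,T(\tilde f(1/z))$ [13]. The two factors turn the bordering vectors into $(f_{r+1+k})_{k\ge0}$ and $(\tilde f_{r+k})_{k\ge0}$. Since $\varphi_{-1}=\sum_{k\ge0}f_{k+1}\tilde f_k$, we obtain

$$g_{xz}=m\zeta_r,\qquad \zeta_r=-\sum_{k=0}^{r-1}f_{k+1}\tilde f_k,\qquad c_{xz}=m\sum_{k\ge r}f_{k+1}\tilde f_k .\tag{11}$$

For the other correlators, introduce the Hankel operators $H_{ij}=\Lambda_{r+1+i+j}$ and $\tilde H_{ij}=\tilde\Lambda_{r+1+i+j}$, with $i,j\ge0$. The Geronimo-Case-Borodin-Okounkov formula (Theorem 1.1 of Ref. [14]) reads

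$$g_{xx}(r)=m^2\det(1-H\tilde H).$$

Let $P$ project on the first two indices, and let $U_{ij}=\tilde\Lambda_{r+i-j}$ for $j=0,1$. Theorem 1.3 of Ref. [14], applied to $\varphi(1/z)$, gives

$$g_{yy}(r)=g_{xx}(r+2)\,\det\!\left\{P\,[1-\tilde HH(1-P)]^{-1}U\right\}.$$

It requires $g_{xx}(r+2)\ne0$, which holds both near $h_f$ and at large $r$. By Cramer's rule $g_{yy}=m^2\det\mathcal M$, where $\mathcal M$ is $1-\tilde HH$ with its first two columns replaced by $U$. It follows that

$$c_{xx}\approx-m^2\sum_{n>r}(n-r)\Lambda_n\tilde\Lambda_n,\qquad c_{yy}\approx m^2\left(\tilde\Lambda_r^2-\tilde\Lambda_{r-1}\tilde\Lambda_{r+1}\right),\tag{12}$$

with the following errors.

- At fixed $h\ne h_f$ they are $O(|\lambda_1|^{4r})$, because $H$, $\tilde H$ and $U$ are $O(|\lambda_1|^r)$.
- At fixed $r$ they are $O(\delta^3)$, where $\delta=h-h_f$.

To see the second statement, note that at $h_f$ we have $H=0$ and $\tilde\Lambda_n=\kappa^{|n|/2}/(1-\kappa)$. So $H\tilde H$ is a rank-one operator of size $O(\delta)$, up to $O(\delta^2)$ in trace norm. The terms of its Fredholm series beyond the trace are then $O(\delta^3)$.

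Likewise, all columns of $\tilde H$ and $U$ are proportional at $\delta=0$. Subtracting multiples of the first column of $\mathcal M$ makes the second column $O(\delta)$, and turns the others into those of the identity up to $O(\delta^2)$. Only the leading $2\times2$ minor survives below order $\delta^3$.

We will often use the frame of the one-spin Bloch vector:

$$R=\sqrt{m^2+g_z^2},\qquad \mathbf n=(m,0,g_z)/R,\qquad \mathbf e=(n_z,0,-n_x).$$

## V. Quantum Discord at the Factorizing Field

Let $0<\gamma<1$, $\eta=h/h_f-1$, $u=1-\kappa$ and $\lambda=\sqrt\kappa$. Define

$$a=\frac{\kappa^r}{2u},\qquad p=\frac{\kappa^2(2+\kappa)}{4u^3},\qquad q=\frac{\kappa^{r+1}(1+\kappa)^2}{4u^2},$$

$$t=-\frac{\kappa^{r+1/2}}{4u^{5/2}}\left[r(1-\kappa^2)+\kappa(1+\kappa)^2-1\right],$$

$$w=\frac{\kappa^r}{4u}\left[\frac{r(r+1)}2+\frac{r(2\kappa^2+2\kappa-1)}{u}+\frac{\kappa^2(1+\kappa)^2-\kappa}{u^2}\right].\tag{13}$$

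**Result 2.** *For every fixed $r\ge1$, as $h\to h_f$ from either side,*

$$\boxed{\,Q_r=\frac{\kappa^{2r-1}}{16\gamma^2}\,(h-h_f)^2\,\ln\frac{h_f^2}{(h-h_f)^2}+K_r\,\eta^2+O(|\eta|^3\ell).\,}\tag{14}$$

*The constant $K_r$ is given by Eq. (6), with $\nu=p-q$ and, in the basis $|01\rangle,|10\rangle,|11\rangle$,*

$$N=\begin{pmatrix}\nu&w&t\\ w&\nu&t\\ t&t&q-a^2\end{pmatrix},\qquad N_1=\begin{pmatrix}\nu&t\\ t&q-a^2\end{pmatrix}.\tag{15}$$

*As $r\to\infty$,*

$$K_r=\frac{1-\kappa}{16(2+\kappa)}\,r^4\kappa^{2r-2}+O(r^3\kappa^{2r}).\tag{16}$$

*Proof.* The two-spin state is analytic in $\eta$ and is a pure product at $\eta=0$. It therefore suffices to identify $a$ and $N$ in Eq. (3). In the expansions below, terms of higher order in $\eta$ than those shown are omitted.

From $f^2=(1-\lambda z)^2-2\eta\lambda z$ we get

$$f_1=-\lambda(1+\eta),\qquad f_n=-\lambda^n\left[\eta+\tfrac14n(n-1)\eta^2\right]\ \ (n\ge2),\qquad \tilde f_n=\lambda^n\left[1+\tfrac12n(n+1)\eta\right].$$

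These expansions can be summed over $n$, because $f$ and $\tilde f$ are jointly analytic in $\eta$ and $z$ on a $z$-disk of radius larger than one. Put

$$b_n=\sum_{j\ge0}\kappa^j(n+j)(n+j+1)=\frac{n(n+1)}u+\frac{2n\kappa}{u^2}+\frac{2\kappa}{u^3}.$$

Equation (10) and the convolutions of these coefficients give

$$m^2=u-\frac{2\kappa}{u}\eta-\Big(\frac\kappa u+\frac{6\kappa^2}{u^3}\Big)\eta^2,\qquad g_z=\lambda\Big(1+\frac\eta u+\frac{3\kappa}{2u^3}\eta^2\Big),$$

$$\varphi_{r-1}=\lambda^{r-1}\Big\{u+\Big[\frac{ur(r+1)}2-r-\frac\kappa u\Big]\eta\Big\},\qquad \varphi_{-r-1}=-\lambda^{r+1}\Big\{\frac\eta u+\frac{b_r+2b_0}{4}\eta^2\Big\},$$

$$\Lambda_n=-\lambda^n\Big\{u\eta+\Big[\frac{un(n+1)}4-\frac n2-\frac\kappa u\Big]\eta^2\Big\}\ \ (n\ge2),\qquad \tilde\Lambda_n=\lambda^n\Big\{\frac1u+\frac{b_n+b_0}{2}\eta\Big\}.$$

In particular $1-R^2=4p\eta^2+O(\eta^3)$. This is the one-tangle, which was expanded in Ref. [8] together with the even correlators.

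For $c_{yy}$ we need one more order. Shrinking the contour onto the segment between $\lambda_1$ and $\lambda_2$ gives

$$\tilde\Lambda_n=\frac1\pi\int_0^\pi x^n\tilde f(x)\,d\vartheta,\qquad x=\lambda(1+\eta)+\varrho\cos\vartheta,\qquad \varrho^2=\kappa(2\eta+\eta^2).$$

With $G(x)=x^{r-1}\tilde f(x)$, a Taylor expansion about $x=\lambda(1+\eta)$ yields

$$\tilde\Lambda_{r-1}\tilde\Lambda_{r+1}-\tilde\Lambda_r^2=\tfrac12G^2\varrho^2+\tfrac1{16}(5GG''-4G'^2)\varrho^4+O(\eta^3).$$

In the first term, $G^2=\kappa^{r-1}u^{-2}[1+2(r-1)\eta+2\kappa(2-\kappa)\eta/u^2]$. In the second we may use $G=x^{r-1}/(1-\lambda x)$ at $x=\lambda$.

Equations (9), (11) and (12) now give, up to $O(\eta^3)$,

$$c_{xx}=\frac{\kappa^{r+1}}u(\eta+X\eta^2),\qquad c_{xz}=-\kappa^r\sqrt{\frac\kappa u}\,(\eta+Y\eta^2),$$

$$c_{zz}=\kappa^r(\eta+Z\eta^2),\qquad c_{yy}=-\frac{\kappa^r}u(\eta+W\eta^2),$$

where

$$Y=\frac{3r(r+1)}4+\frac{3r\kappa}{2u}+\frac\kappa{2u^2},\qquad W=\frac{r(r+1)}4+\frac{r\kappa}{2u}+\frac{3\kappa}{2u^2},$$

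$$X=Y+\frac{r(1+\kappa)}u+\frac{(1+\kappa)^2}{u^2},\qquad Z=Y-\frac{r(1+\kappa)}u .$$

We rotate to the Bloch frame, using $n_x=\sqrt u\,(1-\kappa\eta/u^2)$ and $n_z=\lambda(1+\eta/u)$. Again up to $O(\eta^3)$,

$$c_{nn}=\kappa^{r+1}(X-2Y+Z)\eta^2,\qquad c_{ne}=\kappa^r\sqrt{\frac\kappa u}\left[\kappa(X-Y)+u(Y-Z)-\frac1{u^2}\right]\eta^2,$$

$$c_{ee}=\frac{\kappa^r}u\left[\eta+(\kappa^2X+2\kappa uY+u^2Z)\eta^2\right].$$

In the eigenbasis of $\mathbf n\cdot\boldsymbol\sigma$, the matrix elements of the state are

$$4\rho_{00,11}=c_{ee}-c_{yy},\qquad 4\rho_{01,10}=c_{ee}+c_{yy},\qquad 4\rho_{01,11}=-c_{ne},$$

$$4\rho_{11,11}=(1-R)^2+c_{nn},\qquad \rho_{01,01}+\rho_{11,11}=\tfrac12(1-R).$$

Their leading terms are, in this order, $4a\eta$, $4w\eta^2$, $4t\eta^2$, $4q\eta^2$ and $p\eta^2$. This proves (15). Since $q>a^2$, Eq. (5) applies. The identity $4u^2h_f^2=16\gamma^2\kappa$ then gives (14).

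Finally, $s$ is superadditive, so the minimum in (6) lies between $s(N_1)$ and its value at $\xi=0$. For large $r$ we have $a^2+t^2\ll q\ll1$. Up to errors $O((a^2+t^2)\ln q^{-1})=O(r^3\kappa^{2r})$, both bounds equal $p\ln p-\nu\ln\nu-q\ln q$. To the same accuracy,

$$\mathrm{Tr}\,N\ln N=2\nu\ln\nu+q\ln q+w^2/p .$$

Hence $K_r=w^2/p+O(r^3\kappa^{2r})$, which is (16). ∎

Neither term of (14) decays as $\kappa^r$. The factor $r^4$ in (16) may explain why Eq. (1) describes data at short distances. For $\gamma=0.7$, the ratio $w(r+1)^2/w(r)^2$ is $0.22$ at $r=2$ and $0.11$ at $r=3$, comparable to $\kappa\approx0.18$.

## VI. Quantum Discord at the Critical Point

**Result 3.** *For every $0<\gamma\le1$ and $r\ge1$ there is a constant $B_r(\gamma)$, given in Eq. (21), such that as $h\to1^-$*

$$Q_r(h)=Q_r(1)-B_rm^2+O\big((1-h)^{1/2}\big),$$

$$\partial_hQ_r=\frac{\sqrt\gamma\,B_r}{2^{3/4}(1+\gamma)}\,(1-h)^{-3/4}+O\big((1-h)^{-1/2}\big).\tag{17}$$

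*The amplitude has the following properties.*

1. *For each $r$, it is nonzero except possibly at isolated values of $\gamma$.*
2. *For each $\gamma$, it is positive for all sufficiently large $r$.*
3. *For $r=1$, it is positive at $\gamma=1$ and at the value $\gamma=0.7$ used in Ref. [5].*

The proof occupies the rest of this section. Throughout, we write $\alpha(x)=1/(1-x^2)$ and $\mathcal A(x)=\mathrm{artanh}(x)/x$.

### A. The optimal measurement

We first show that at $h=1$ the two-spin state has full rank. The block of $r+1$ spins is Gaussian, with eigenvalues $\prod_j(1\pm\varsigma_j)/2$, where the $\varsigma_j$ are the singular values of $T_{r+1}(z\varphi)$. Since $|\varphi|=1$, a singular value equal to one would make $\varphi$ a ratio of polynomials. This is impossible, because $\varphi$ jumps at $z=1$.

For all $\gamma>0$, the off-diagonal entries of $\mathcal H$ in the $\sigma^z$ basis are nonpositive. The Gibbs states and their limits therefore have nonnegative entries. Inserting a string of $\sigma^z$ between the two spins only changes signs, so

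$$g_{xx}\pm g_{yy}\ge|\varphi_{r-1}\pm\varphi_{-r-1}|,\qquad\text{and hence}\qquad |c_{zz}|\le g_{xx}^2.\tag{18}$$

At $h=1$ and $\gamma\le1$, shrinking the contours gives

$$\varphi_{r-1}=\frac1\pi\int_\kappa^1x^{r-1}\sqrt{\frac{1-\kappa x}{x-\kappa}}\,dx,\qquad -\varphi_{-r-1}=\frac1\pi\int_\kappa^1x^{r-1}\sqrt{\frac{x-\kappa}{1-\kappa x}}\,dx .$$

Thus $\varphi_{r-1}>-\varphi_{-r-1}>0$. With (18), this implies $g_{xx}>|g_{yy}|$ and $0<c_{zz}\le g_{xx}^2$.

We now need a strict form of the criterion of Chen *et al.* [15] for the optimality of $\sigma^x$. Let $\mathcal S(\mathbf v)=s(\sigma_{\mathbf v})+s(\sigma_{-\mathbf v})$ for a measurement along the unit vector $\mathbf v$. The entropy of a qubit is a strictly increasing, convex function $E$ of twice the square root of its determinant [16]. With $\Delta(\mathbf v)=16\det\sigma_{\mathbf v}$, Jensen's inequality gives

$$\mathcal S(\mathbf v)\ge E\Big(\tfrac12\sqrt{\Delta(\mathbf v)}+\tfrac12\sqrt{\Delta(-\mathbf v)}\Big),$$

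with equality along the $x$ axis. Explicitly,

$$\Delta(\mathbf v)=\Delta_0+2\Delta_1v_z+\Delta_2v_z^2+(g_{xx}^2-g_{yy}^2)v_y^2,$$

where $\Delta_0=1-g_z^2-g_{xx}^2$, $\Delta_1=g_z(1-g_{zz})$ and $\Delta_2=g_z^2-g_{zz}^2+g_{xx}^2$. One finds

$$\Delta_0\Delta_2-\Delta_1^2=g_{xx}^2(1-g_{zz})^2-(g_{xx}^2-c_{zz})^2 .$$

This is positive if $g_{xx}^2-c_{zz}<g_{xx}(1-g_{zz})$. The inequality is immediate when $2g_{xx}\le1-g_{zz}$. Otherwise it follows by squaring

$$2g_{xx}-(1-g_{zz})<\sqrt{(1-g_{zz})^2+4c_{zz}},$$

which is the sum of the strict positivity conditions for the two blocks of the X state. So $\sqrt{\Delta_0+2\Delta_1v_z+\Delta_2v_z^2}$ has a positive second derivative in $v_z$. Consequently, for some $\epsilon>0$,

$$\mathcal S(\mathbf v)-\mathcal S(\hat{\mathbf x})\ge\epsilon\,(v_y^2+v_z^2).\tag{19}$$

### B. The singularity

Regard $m,\zeta_r,g_z,g_{xx},g_{yy},g_{zz}$ as independent parameters near their critical values. By full rank, all entropies are analytic in them. By (19) and the implicit function theorem, the optimal axis is unique and analytic too. Since the state is real, this axis has the form $(\cos\theta,0,\sin\theta)$.

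Hence $Q$ is analytic in the parameters. It is even in $m$, because conjugation by $\sigma^z\otimes\sigma^z$ reverses $m$. Along the physical path, $\zeta_r$ is a polynomial in $h$, and

$$|\partial_h\varphi_n|\le\mathrm{const}\oint\frac{|dz|}{|f|^{2}}=O\big(|\ln(1-h)|\big).$$

The singularity of $m^2$ in Eq. (10) therefore dominates, and (17) follows.

To compute $B_r$, let $F_1$, $F_x$ and $F_2$ be minus the second $m$-derivatives of $S(\rho_B)$, $\mathcal S(\hat{\mathbf x})$ and $S(\rho)$ at the critical state. After the outcome $\sigma^x=+1$, spin $A$ has Bloch vector $\mathbf b=(g_{xx},g_z)$, with $m$-derivative $\mathbf b'=(1-g_{xx},\zeta_r-g_z)$. Splitting $\mathbf b'$ into its parts parallel and orthogonal to $\mathbf b$, we get

$$F_1=\mathcal A(g_z),\qquad F_x=\alpha(|\mathbf b|)\,b_\parallel'^2+\mathcal A(|\mathbf b|)\,b_\perp'^2 .$$

For the pair, in the eigenbasis of $\rho$,

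$$F_2=\sum_{ij}|(\partial_m\rho)_{ij}|^2\int_0^1\frac{dy}{y\rho_i+(1-y)\rho_j}.$$

The operator $\partial_m\rho$ annihilates the singlet. It maps the symmetric combination of $\uparrow\downarrow$ and $\downarrow\uparrow$ to the vector $\tfrac12(1,\zeta_r)$ in the basis $(\uparrow\uparrow\pm\downarrow\downarrow)/\sqrt2$. Therefore

$$F_2=\int_{-1}^1d\tau\,(1,\zeta_r)\begin{pmatrix}1+g_{xx}+\tau(g_{zz}-g_{yy})&(1+\tau)g_z\\ (1+\tau)g_z&1+g_{yy}+\tau(g_{zz}-g_{xx})\end{pmatrix}^{-1}\begin{pmatrix}1\\ \zeta_r\end{pmatrix}.\tag{20}$$

Minimizing over the tilt $\theta$ of the measurement adds a nonnegative term:

$$2B_r=F_1+F_x-F_2+\frac{(\partial_m\partial_\theta\mathcal S)^2}{\partial_\theta^2\mathcal S}.\tag{21}$$

### C. The amplitude

*Property 1.* At $h=1$ we have $f^2=(1-z)(1-\kappa z)$. The parameters are thus analytic for $-1<\kappa<1$, which corresponds to all $\gamma>0$, and they are continuous at $\kappa=-1$. The full-rank argument holds on this whole range. So the product of (21) with $\partial_\theta^2\mathcal S$ is analytic in $\kappa$, and it suffices to show that it is nonzero at $\kappa=-1$.

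At that point $\varphi$ is even in $z$ and $z^2\varphi(z)=-\varphi(1/z)$. Hence $g_z=\zeta_r=0$ and $g_{yy}=(-1)^rg_{xx}$. Moreover $g_{xx}>0$, since the determinant splits into two critical Ising correlators. By (18), $|g_{zz}|\le g_{xx}^2<g_{xx}$.

The conditional Bloch vector has squared length $g_{xx}^2\cos^2\theta+g_{zz}^2\sin^2\theta$, so $\partial_\theta^2\mathcal S>0$. Invariance under $\sigma^x\otimes\sigma^x$ gives $\partial_m\partial_\theta\mathcal S=0$. Finally, because $g_{zz}\neq g_{yy}$,

$$F_1+F_x=\frac2{1+g_{xx}}<\int_{-1}^1\frac{d\tau}{1+g_{xx}+\tau(g_{zz}-g_{yy})}=F_2 .$$

The analytic function is therefore not identically zero, and its zeros are isolated.

*Property 2.* At criticality $g_{xx}$ is asymptotic to a positive multiple of $r^{-1/4}$, and $g_{yy}=O(r^{-9/4})$ [10]. Also $c_{zz}=O(r^{-2})$, and $g_z-\zeta_r=O(r^{-1})$ by (11). Expanding about the product state, with $\alpha$ and $\mathcal A$ evaluated at $g_z$, we find

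$$F_x=(1-2g_{xx})\mathcal A+O(r^{-1/2}),\qquad F_2=2\mathcal A-g_{xx}(\alpha+\mathcal A)+O(r^{-1/2}).$$

Thus $2B_r\ge(\alpha-\mathcal A)g_{xx}-O(r^{-1/2})$. This is positive for large $r$, since $\alpha>\mathcal A$.

*Property 3.* For $r=1$ all quantities are elementary. With $J_n=\frac2\pi\int_0^1x^n[1-(1-\gamma^2)x^2]^{-1/2}dx$,

$$g_z=J_0,\qquad g_{xx}=J_0-2(1-\gamma)J_2,\qquad g_{yy}=J_0-2(1+\gamma)J_2,$$

while $g_{zz}=g_z^2-g_{xx}g_{yy}$ and $\zeta_1=1/(1+\gamma)$. Substitution gives:

| $\gamma$ | $g_z$ | $g_{xx}$ | $g_{yy}$ | $F_1$ | $F_x$ | $F_2$ |
|---|---|---|---|---|---|---|
| 1 | 0.63662 | 0.63662 | −0.21221 | 1.182 | 0.340 | 1.432 |
| 0.7 | 0.70906 | 0.55410 | −0.16902 | 1.249 | 0.466 | 1.572 |

In both cases $F_1+F_x>F_2$, so $B_1>0$. ∎

## VII. Quantum Discord at Large Distance

In this section $\alpha$ and $\mathcal A$ are evaluated at $R$.

**Result 4.** *Fix $0<\gamma\le1$ and $0\le h<1$ with $h\ne h_f$. As $r\to\infty$, with relative error $O(1/r)$,*

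$$Q_r\simeq\frac{(\alpha-\mathcal A)(1-h^2/h_f^2)}{\pi^2m^4}\,\frac{\kappa^{2r}}{r^2}\qquad(h<h_f),\tag{22}$$

$$Q_r\simeq\frac{2\alpha(\mathcal A-1)d_n^2d_e^2+(\alpha-\mathcal A)d_e^4}{16\pi^2}\,\frac{\lambda_1^{4r}}{r^4}\qquad(h>h_f).\tag{23}$$

*Here $d_n$ and $d_e$ are the components of $\mathbf d=\big(-m\lambda_1/(1-\lambda_1^2),\,0,\,1\big)$ along $\mathbf n$ and $\mathbf e$. Both amplitudes are strictly positive.*

*Proof.* The connected correlators found below are nonzero, so $0<R<1$. The two-spin state is then a small perturbation of a full-rank product state. Expanding the entropies to second order in the matrix $c$ gives

$$I=\tfrac12\alpha^2c_{nn}^2+\alpha\mathcal A\,c_{ne}^2+\tfrac14\mathcal A(c_{ee}-c_{yy})^2+\tfrac14\alpha(c_{ee}+c_{yy})^2+O(c^3).\tag{24}$$

A measurement along $\mathbf v$ shifts the Bloch vector of $A$ by $\pm c\mathbf v/(1\pm Rv_n)$, with probability $(1\pm Rv_n)/2$. As in the weak-correlation analysis of Ref. [17], this gives

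$$C=\max_{\mathbf v}\frac{\alpha(c\mathbf v)_n^2+\mathcal A(c\mathbf v)_e^2+\mathcal A(c\mathbf v)_y^2}{2(1-R^2v_n^2)}+O(c^3).\tag{25}$$

The asymptotics of the coefficients follow from the square-root branch points by Darboux's method [18].

For $h<h_f$, write $\lambda_{1,2}=\sqrt\kappa\,e^{\pm i\phi}$ with $\cos\phi=h/h_f$. The coefficients $f_n$, $\varphi_{-n}$ and $\Lambda_n$ are $O(\kappa^{n/2}n^{-3/2})$, while $\tilde f_n$ and $\varphi_n$ are $O(\kappa^{n/2}n^{-1/2})$. Moreover,

$$\tilde\Lambda_n=2\,\mathrm{Re}\frac{\lambda_1^n}{\sqrt{\pi n(1-\lambda_2/\lambda_1)(1-\lambda_1^2)(1-\kappa)}}+O(\kappa^{n/2}n^{-3/2}).$$

By (9), (11) and (12), the correlators $c_{xx}$, $c_{xz}$ and $c_{zz}$ are $O(\kappa^r/r^2)$. Using $m^4=(1-\kappa)|1-\lambda_1^2|$, the dominant correlator is

$$c_{yy}=\frac{2\sin\phi}{\pi m^2}\,\frac{\kappa^r}r+O(\kappa^r/r^2).$$

With only $c_{yy}$ present, (24) and (25) give $Q=(\alpha-\mathcal A)c_{yy}^2/4$. This is (22).

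For $h>h_f$, a single branch point dominates:

$$f_n\tilde f_n\simeq-\frac{\lambda_1^{2n}}{2\pi n^2},\qquad \varphi_n\simeq f(\lambda_1)\tilde f_n,\qquad \varphi_{-n}\simeq\frac{f_n}{f(\lambda_1)},$$

$$\Lambda_n\simeq f(\lambda_1)f_n,\qquad \tilde\Lambda_n\simeq\frac{\tilde f_n}{f(\lambda_1)} .$$

Each relation has a complete expansion in $1/n$. The first two orders cancel in $c_{yy}$, which is $O(\lambda_1^{2r}/r^3)$. Summing the geometric series in (11) and (12), we obtain

$$c=\frac{\lambda_1^{2r}}{2\pi r^2}\left[\mathbf d\,\mathbf d^T+O(1/r)\right].$$

For $c=\mathbf d\,\mathbf d^T$, the Cauchy-Schwarz inequality evaluates the maximum in (25) as $\tfrac12(\alpha d_n^2+\mathcal Ad_e^2)(\alpha d_n^2+d_e^2)$. Subtracting it from (24) gives (23).

Positivity follows from $\alpha>\mathcal A>1$ and from $d_e\ne0$. The latter holds because $d_x<0<d_z$, while $m>0$ and $g_z\ge0$. ∎

## VIII. Discussion

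We have obtained the scaling of the two-spin discord in the symmetry-broken XY chain without assuming the optimal measurement.

At factorization the discord is not quadratic in $h-h_f$, and its second derivative is unbounded there, although the two-spin state is analytic. By Result 1 this feature does not depend on integrability, lattice dimension or spin. It holds for any two finite regions whose joint state crosses a pure product state smoothly with $a\ne0$. To leading order, the discord equals the entanglement entropy of the vector $|00\rangle+\eta|a\rangle$, whichever part is measured.

At the critical point the singularity is set by the square of the order parameter. A finite-size ansatz with correlation-length exponent one can match Eq. (17) only if $\partial_hQ_r$ grows with the power $3/4$ of the chain length, rather than the fitted $0.472$. We have not proved such an ansatz, since all our results concern the infinite chain. We have also not excluded isolated anisotropies at which $B_r$ vanishes.

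At large distance the discord of the thermal ground state tends to a constant, with a correction linear in the correlators [4]. In the broken state it tends to zero and is quadratic in them. This is the origin of the factor $\kappa^{2r}$ in Eq. (22). The change of the power-law prefactor from $r^{-2}$ to $r^{-4}$ gives a further signature of the factorizing field.
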